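\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bV}{{\bf V}}
\newcommand{\be}{{\bf 1}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Non-semisimple module categories]{Non-semisimple module categories over representations of $GL(n)$ and $SL_q(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
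\begin{document}
\begin{abstract}
We prove that, away from finitely many walls, every positive integral character of the representation ring of $GL(n)$ comes from a module category with one simple object. For generic quantum $SL(2)$ we find the matrices of all module categories with finitely many simple objects.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field. A module category over a tensor category gives a representation of its Grothendieck ring by nonnegative integer matrices. A basic problem is to decide which representations arise in this way. For semisimple module categories over quantum $SL(2)$ it was solved by Etingof and Ostrik \cite{EO} and by Ostrik \cite{O}: such a category is a graph with bilinear forms satisfying one equation at each vertex. In higher rank the corresponding equations include the Yang-Baxter equation and are heavily overdetermined. Already the case of one simple object amounts to finding the Poincar\'e series of Hecke symmetries, a problem studied by Gurevich \cite{Gu}, Ph\`ung H\^o Hai \cite{Ha} and Davydov \cite{Da}.

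In this paper we drop the assumption that the module category is semisimple. Our main result is an existence theorem for $GL(n)$, for all $n$, in characteristic zero. For module categories with one simple object, the obvious positivity condition is sufficient as soon as one stays away from finitely many walls. In particular, a representation and its dual can act with different lengths. The categories are built from the equivariant cohomology of smooth projective varieties attached to totally nonnegative matrices.

For quantum $SL(2)$ with transcendental $q$ we obtain, by a different method, a complete answer for any finite number of simple objects. Apart from restrictions along trees, an arbitrary quiver with enough two-way edges occurs. This can be compared with the study of selfadjoint functors by Agerholm and Mazorchuk \cite{AM}.

\section{Main Theorem}
\subsection{Module categories}
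All our module categories are $k$-linear and abelian, with objects of finite length and finite dimensional spaces of morphisms. The action is exact in both variables. We do not require that there are enough projectives.

In this section $char(k)=0$ and $\bV$ is the standard representation of $GL(n)$, $n\ge 2$. Let $\M$ be a module category over $\Rep GL(n)$ with a unique simple object $L$. The length of $U\otimes L$ defines a character of the representation ring. This character is determined by the {\em Poincar\'e polynomial}
$$P_\M(t)=\sum_{i=0}^n e_it^i,\qquad e_i=\mbox{length}(\Lambda^i\bV\otimes L).$$

\subsection{Statement of the Main Theorem}
We call the matrices $1+E_{i,i+1}$, $1+E_{i+1,i}$ and $1-E_{ii}$ {\em elementary}; here $E_{ij}$ are the matrix units.

\begin{theorem}\label{main}
{\em (i)} For any $\M$ as above, $e_0=e_n=1$ and all roots of $P_\M$ are real and negative.

{\em (ii)} There is a constant $C=C(n)$ with the following property. Let $e_0,\ldots,e_n$ be positive integers such that $e_0=e_n=1$ and

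1) $e_i^2\ge Ce_{i-1}e_{i+1}$ for $0<i<n$;

2) $e_i\ge Ce_j$ or $e_j\ge Ce_i$ for $0<i<j<n$.

\noindent Then $\sum e_it^i=P_\M(t)$ for some $\M$.

{\em (iii)} Let $g$ be a product of elementary matrices of any size. If $\det(1+tg)$ is monic of degree $n$, then $\det(1+tg)=P_\M(t)$ for some $\M$.
\end{theorem}

\begin{remark}\label{finite}
If $L$ has a projective cover $R$, for instance if $\M$ is semisimple, then $e_i=e_{n-i}$. Indeed, by adjunction $U\otimes R$ is a sum of length$(U^*\otimes L)$ copies of $R$, and we compare lengths. Thus for $n\ge3$ the categories in (ii) have no projective covers. I do not know of earlier examples with $e_1\ne e_{n-1}$.
\end{remark}

\begin{remark}
The Theorem does not determine all the polynomials that occur near the walls excluded in (ii). It also leaves open the quantum case in higher rank.
\end{remark}

The proof goes as follows. To $g$ we attach varieties $Y_K$, indexed by finite sets $K$. Their cohomology will be the object $L$, and $\bV$ will act by adding a point to $K$. Morse theory filters $\bV\otimes L$ by copies of $L$. The main point is to find an abelian category which contains this filtration and in which $L$ is simple. This is the role of the Key Lemma, which gives (iii). We then deduce (ii) by writing down suitable products $g$.

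\subsection{Varieties of flags}\label{flags}
Fix a product $g=g_1\cdots g_r$ of elementary $d\times d$ matrices. For a finite set $K$ let $Fl_K$ be the variety of flags $0=F_0\subset F_1\subset\cdots\subset F_d=\BC^K$ of arbitrary dimensions. Let $Z_K$ be the variety of sequences of flags $(F^0,\ldots,F^r)$ in which $F=F^{a-1}$ and $F'=F^a$ are related as follows:

1) if $g_a=1+E_{i,i+1}$, then $F_i\supset F'_i$ and $F_j=F'_j$ for $j\ne i$;

2) if $g_a=1+E_{i+1,i}$, then $F_i\subset F'_i$ and $F_j=F'_j$ for $j\ne i$;

3) if $g_a=1-E_{ii}$, then $F=F'$ and $F_i=F_{i-1}$.

\noindent The components of $Z_K$ are iterated Grassmann bundles, so $Z_K$ is smooth and projective. Let $T$ be the diagonal torus of $GL(\BC^K)$ and let $S\in T$ have distinct eigenvalues. Put
$$Y_K=\{(F^0,\ldots,F^r)\in Z_K\;|\;F^r=SF^0\}.$$
Varieties of this kind go back to Lusztig \cite{Lu}. The action of the symmetric group on their cohomology used below is the one studied in \cite{Ty,AN}; compare also the use of quiver Grassmannians in \cite{Na}.

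For $|K|=1$ a flag is a number between $1$ and $d$. So $Y_K$ is then the set $P$ of sequences $i_0,\ldots,i_r=i_0$ with all $(g_a)_{i_{a-1}i_a}=1$, and $|P|=\Tr g$. In general $T$ acts on $Y_K$ with fixed point set $P^K$.

\begin{lemma}
The varieties $Y_K$ form a smooth projective family over the set of all such $S$.
\end{lemma}

\begin{proof}
We show that the map $(F^r,SF^0):Z_K\to Fl_K\times Fl_K$ is transversal to the diagonal. The subset of $Y_K$ where this fails is closed and $T$-stable, so it suffices to consider a fixed point. A root vector $\xi$ of weight $\gamma$ gives a tangent vector to $Z_K$ whose image in the normal space to the diagonal is $(1-\gamma(S))\xi F^r$. Since $\gamma(S)\ne1$, these vectors span the normal space.
\end{proof}

Let $x_j$, $j\in K$, be the coordinate characters of $T$. Since the fixed points are isolated, $E_K=H^*_T(Y_K,k)$ is a free $k[x_j]$-module. Restriction to the fixed points embeds it into the algebra of $k[x_j]$-valued functions on $P^K$. By the Lemma the image does not depend on $S$. Hence $E_K$ is functorial in $K$ with respect to bijections, and so is
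$$H(K)=E_K/(x_j)_{j\in K}=H^*(Y_K,k).$$

\begin{lemma}\label{trace}
If $|K|=m$, the trace of an $m$-cycle on $H(K)$ is $\Tr g^m$.
\end{lemma}

\begin{proof}
Take $K=\BZ/m$ and $S=\mbox{diag}(\zeta^j)$, where $\zeta$ is a primitive $m$-th root of unity. The cyclic permutation matrix $c$ commutes with $S$ up to a scalar. So it acts on $Y_K$, and it induces the operator in question. The cohomology is even, so by the Lefschetz formula the trace is the Euler characteristic of the fixed locus of $c$. A $c$-fixed point of $Z_K$ assigns a sequence $i_0,\ldots,i_r$ with all $(g_a)_{i_{a-1}i_a}=1$ to each eigenline of $c$. Since $S$ permutes the eigenlines cyclically, the equation $F^r=SF^0$ says that these $m$ sequences join into one closed sequence. There are $\Tr g^m$ of those.
\end{proof}

The tangent weights at $w\in P^K$ have the form $x_i-x_j$. The multiplicity of $x_i-x_j$ is a number $\mu(w_i,w_j)$ depending only on $w_i,w_j$, because the kernel of this character has fixed locus $Y_{\{i,j\}}\times P^{K\setminus\{i,j\}}$.

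Let $K=\{o\}\sqcup K'$. The circle scaling the coordinate $o$ has fixed locus $P\times Y_{K'}$. The normal bundle of $\{a\}\times Y_{K'}$ is the sum of its parts of weight $1$ and $-1$. Their Euler classes in $E_{K'}[x_o]$ are
$$\eps_a^+(w)=\prod_{j\in K'}(x_o-x_j)^{\mu(a,w_j)},\qquad
\eps_a^-(w)=\prod_{j\in K'}(x_j-x_o)^{\mu(w_j,a)}.\eqno(1)$$
The value of the standard moment map on $\{a\}\times Y_{K'}$ is the number of subspaces $F^b_i$ containing the coordinate line $o$. It depends only on $a$. We now use equivariant Morse theory for circle actions (\cite{AB,Ki}): the classes vanishing on all fixed components below a given level restrict, on the components at this level, onto the multiples of the Euler class of the negative normal bundle. Applying this to the moment map and to its negative, we get a linear order on $P$, independent of $K$, with two properties.

$(+)$ Let $E_K^{\ge a}$ be the ideal of classes vanishing where $w_o<a$. Restriction to $w_o=a$ followed by division by $\eps_a^+$ is an isomorphism $E_K^{\ge a}/E_K^{>a}\to E_{K'}[x_o]$.

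$(-)$ The same holds for the opposite order and $\eps_a^-$.

The quotients of these two filtrations are free. So the filtrations persist when we set any of the variables equal to zero.

\subsection{Key Lemma}
\begin{lemma}\label{key}
There are isomorphisms $J_K:H(K)^P\to H(K\sqcup\{\infty\})$, natural in $K$, with the following property. If $K=\{o\}\sqcup K'$, then $J_K$ respects the filtrations $(+)$ at $o$ and induces $J_{K'}$ on each quotient.
\end{lemma}

\begin{proof}
The construction is a Birkhoff factorization in the variable $z=x_\infty$. Put $\cE_K=E_{K\sqcup\{\infty\}}/(x_j)_{j\in K}$. Consider the classes $\eps_b^-$ attached to the point $\infty$. On each component of $Y_K$ the image of $\eps^-_b$ in $H(K)[z]$ is a power of $-z$ plus a nilpotent element, so it is invertible in $H(K)[z^{\pm1}]$. Define a $k$-linear map
$$\rho_K:\cE_K\to H(K)^P[z]$$
as follows. Its component $b$ is obtained by restricting to $w_\infty=b$, dividing by $\eps_b^-$, and discarding the negative powers of $z$. With respect to the filtration $(-)$ at $\infty$ this map is triangular, with identity maps on the diagonal. Hence it is bijective. Let $J_K$ be the composition
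$$H(K)^P\subset H(K)^P[z]\stackrel{\rho_K^{-1}}{\longrightarrow}\cE_K\to\cE_K/z\cE_K=H(K\sqcup\{\infty\}).$$
It is triangular in the same sense, so it is an isomorphism. It is clearly natural.

Now let $K=\{o\}\sqcup K'$. The filtration $(+)$ at $o$ consists of ideals and is preserved by restriction to $w_\infty=b$. So it is preserved by $\rho_K$. Let $\xi\in E^{\ge a}_{K\sqcup\{\infty\}}$ have image $\eta$ in the quotient indexed by $a$. By (1), the restriction of $\xi$ to $w_\infty=b$ has image
$$(x_o-z)^{\mu(a,b)}\,\eta|_{w_\infty=b}$$
in the corresponding quotient of $E_K[z]$. Again by (1), the restriction of $\eps_b^-$ to $w_o=a$ is $(x_o-z)^{\mu(a,b)}$ times the class $\eps_b^-$ for $K'$. The two extra factors cancel, so $\rho_K$ induces $\rho_{K'}$ on each quotient. Since $\rho_{K'}$ is bijective, $\rho_K^{-1}$ also respects the filtrations, and it induces $\rho_{K'}^{-1}$. The Lemma follows.
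\end{proof}

\subsection{Construction of the module category}\label{constr}
We prove (iii). Let $\T$ be the category of pairs $(Z,J)$, where $Z$ is a functor from finite sets and bijections to finite dimensional vector spaces, and $J_K:Z(K)^P\to Z(K\sqcup\{\infty\})$ is a natural isomorphism. Morphisms are natural transformations commuting with $J$. This category is abelian, and $Z\mapsto Z(\emptyset)$ is an exact faithful functor. In particular objects have finite length and spaces of morphisms are finite dimensional. Since $H(\emptyset)=k$, the object $L=(H,J)$ is simple.

Define an exact endofunctor $X$ of $\T$ by $(XZ)(K)=Z(\{o\}\sqcup K)$, with the isomorphisms $J_{\{o\}\sqcup K}$. Lemma \ref{key} says that $XL$ has a filtration in $\T$ with all quotients isomorphic to $L$. Therefore $X$ preserves the Serre subcategory $\M_0$ generated by $L$.

The group $S_m$ acts on $X^m$ by permuting the added points; this action commutes with $J$ by naturality. Thus $\M_0$ is a module category over $\bigoplus_m\Rep S_m$ with the induction product. Length defines a homomorphism from the ring of symmetric functions to $\BZ$. It sends the Schur function $s_\lambda$ to the multiplicity of the corresponding representation in $(X^mL)(\emptyset)=H(\{1,\ldots,m\})$, $m=|\lambda|$. By Lemma \ref{trace} it sends the $m$-th power sum to $\Tr g^m$. So it is the evaluation at the $n$ nonzero eigenvalues of $g$.

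It follows that diagrams with more than $n$ rows act by zero. By Schur-Weyl duality $\M_0$ is a module category over the polynomial representations of $GL(n)$. Moreover, for $D=\Lambda^n\bV$ we have $D\otimes L\cong L$.

It remains to invert $D$. Let $\M$ have objects $(Z,i)$, $Z\in\M_0$, $i\in\BZ$, and morphisms
$$\Hom((Z,i),(Z',j))=\varinjlim_s\Hom(D^{s-i}\otimes Z,\,D^{s-j}\otimes Z').$$
The same construction applied to polynomial representations gives $\Rep GL(n)$. Put $(U,i)\otimes(Z,j)=(U\otimes Z,i+j)$, and define the product of morphisms by moving the copies of $D$ with the symmetry. This is well defined and associative, since the symmetry of $D\otimes D$ is the identity. The category $\M$ is a direct limit of abelian categories along exact functors which send $L$ to $L$. So it is abelian, and its objects have finite length with all composition factors $(L,0)$. Also $\End(L,0)=k$, so spaces of morphisms are finite dimensional. Finally $P_\M(t)=\det(1+tg)$, and (iii) is proved.

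\subsection{Words}\label{words}
From now on $d=n$. We call $1,\ldots,n$ {\em levels}; the {\em edge} $i$ joins the levels $i$ and $i+1$. Declare each of the levels $2,\ldots,n-1$ to be {\em full} or {\em empty}. Let $l$ be the product of the matrices $y_i=1+E_{i+1,i}$, each taken once, where $y_{i-1}$ precedes $y_i$ exactly if $i$ is full. For a word $W$ in the letters $1,\ldots,n-1$, let $u$ be the corresponding product of the matrices $1+E_{i,i+1}$.

For $a<b$ let $c_{ab}$ be the number of ways to choose one occurrence in $W$ of each of the letters $a,\ldots,b-1$ so that, for $a<i<b$, the chosen $i$ precedes the chosen $i-1$ exactly if $i$ is full.

\begin{lemma}\label{det}
The polynomial $\det(1+tul)$ is the sum, over all partitions of the levels into intervals, of the product of the weights of the intervals. A single level has weight $1+t$. An interval $[a,b]$, $a<b$, with $f$ full interior levels has weight $c_{ab}t^{1+f}$.
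\end{lemma}

\begin{proof}
The trace of $\Lambda^s(ul)$ counts closed histories of $s$ particles on distinct levels, where each factor allows one particle to cross the corresponding edge. The factors of $l$ allow at most one crossing of each edge. So an edge is either unused, or crossed once during $u$ and once, backwards, during $l$. The used edges determine the partition. A single level may be occupied or not. The first level of a longer interval is occupied initially, and the last is not. At an interior level the two crossings during $l$ force it to be occupied exactly if it is full. This in turn forces the stated order of the two crossings during $u$. Conversely, these conditions give a valid history.
\end{proof}

Write $c_j=c_{1,j+1}$. The next Lemma shows that these $n-1$ numbers can be prescribed exactly.

\begin{lemma}\label{word}
For every $Q\ge1$ there is $R=R(n,Q)$ with the following property. Let $N_1,\ldots,N_{n-1}$ be positive integers with $N_1\ge R$ and $N_j\le N_1^n$. Then there is a word in the letters $2,\ldots,n-1$, with at most $RN_j$ letters $j$, such that every integer vector $(c_j)$ satisfying $Q^{-1}\le c_j/(N_1\cdots N_j)\le Q$ is obtained by inserting letters $1$ into this word.
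\end{lemma}

\begin{proof}
Let $\theta$ be a gap (possibly an end) of a word in the letters $>j$. Let $a_\theta\in\BZ^{n-j}$ be the contribution to $(c_{j,j+1},\ldots,c_{jn})$ of one letter $j$ inserted at $\theta$. Its first coordinate is $1$, and contributions of different insertions add up. After the letters $j$ have been inserted, the vector of a gap for the letter $j-1$ is $(1,\sum a_\theta)$. The sum runs over the letters $j$ on one side of this gap, and the side depends only on the type of the level $j$.

Put $M=\lceil N_1^{1/2n}\rceil$ and $s=(1,N_{j+1},N_{j+1}N_{j+2},\ldots)\in\BZ^{n-j}$. We compare vectors coordinatewise. We prove by descending induction on $j$ that for every $Q$ there are a constant $R$ depending only on $n,Q$, a word in the letters $i>j$ with at most $RN_i$ letters $i$, and a set of at most $R$ gaps such that:

(a) every real vector $v$ with $Q^{-1}s\le v\le Qs$ is a combination of the $a_\theta$ with all coefficients between $R^{-1}$ and $R$;

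(b) every integer vector $v$ with $-s\le v\le s$ is an integer combination of the $a_\theta$ with coefficients of absolute value at most $RM^{n-j}$.

Note that $0\le a_\theta\le R^ns$. For $j=n-1$ take the empty word. To pass from $j$ to $j-1$, take the word and the gaps $\theta_1,\ldots,\theta_h$ for $2Q$, numbered from the side which is counted. Fix an integer $B>2QR^2$ and insert a group of $B^iN_j$ letters $j$ at $\theta_i$. The new gaps are the ends of the groups, and the gaps at distances $1,M,M^2,\ldots\le N_j$ from the beginning of each group. There are at most $h(2n^2+3)$ of them. The new scale is $s'=(1,N_js)$.

Let $v=(\lambda_0,v')$ lie between $s'/2Q$ and $2Qs'$. By (a) we have $v'=N_j\sum\nu_ia_{\theta_i}$ with $R^{-1}\le\nu_i\le R$. Put $\lambda_i=\nu_i/B^i$ and $\lambda_{h+1}=0$. Then $\lambda_0>\lambda_1>\cdots>\lambda_{h+1}$, and
$$v=\sum_{i=0}^h(\lambda_i-\lambda_{i+1})\Big(1,\sum_{i'\le i}B^{i'}N_ja_{\theta_{i'}}\Big)$$
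is a nonnegative combination of the new vectors. If $v$ lies between $s'/Q$ and $Qs'$, we can first subtract from it a small constant multiple of the sum of all the new vectors. This gives the lower bound in (a). The upper bound follows from the first coordinate.

The vector $(1,0)$ is one of the new vectors, and each $(0,M^pa_{\theta_i})$ with $M^p\le N_j$ is a difference of two of them. An integer vector between $-N_js$ and $N_js$ is a sum of $N_j$ integer vectors between $-s$ and $s$. So it is a combination of the $a_{\theta_i}$ with integer coefficients of size at most $N_jRM^{n-j}$. Expanding these in the powers $M^p\le N_j$, we get digits of size at most $RM^{n-j+1}$. This gives (b), with a larger constant.

Finally take $j=1$. By (a) the vector $(c_j)$ is a combination of the $a_\theta$ with real coefficients at least $N_1/R$. Round them down. The remainder is an integer vector between $0$ and $R^{n+1}s$. By (b) it is an integer combination with coefficients $O(M^{n-1})=O(\sqrt{N_1})$. For large $N_1$ the total coefficients are nonnegative integers, and they tell us how many letters $1$ to insert at each gap.
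\end{proof}

\subsection{Proof of the Main Theorem}
(i) The object $\Lambda^n\bV$ is invertible, so $e_n=1$. By the Jacobi-Trudi formula every minor of the matrix $(e_{j-i})$ is zero or the value of our character on a skew Schur function. So all minors are nonnegative. By \cite{ASW}, a polynomial with this property has only real nonpositive roots.

(iii) was proved in \ref{constr}.

(ii) By (iii) it suffices to find $u$ and $l$ with $\det(1+tul)=\sum e_it^i$. Let $G_a$ be the sum in Lemma \ref{det} for the levels $a,\ldots,n$, with $G_{n+1}=1$. It is monic of degree $n-a+1$ with constant term $1$. For $a\ge2$ it does not depend on the letters $1$ of the word. We have
$$\det(1+tul)=(1+t)G_2+\sum_{j=1}^{n-1}c_jt^{\kappa_j}G_{j+2},\eqno(2)$$
where $\kappa_j-1$ is the number of full levels among $2,\ldots,j$. The $j$-th summand occupies the degrees $I_j=[\kappa_j,\kappa_j+n-j-1]$. Here $I_1=[1,n-1]$, and $I_{j+1}$ is obtained from $I_j$ by deleting the left end if $j+1$ is full, and the right end otherwise. Let $s(j)$ be the deleted degree, and let $I_{n-1}=\{s(n-1)\}$.

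Choose the types of the levels so that the end with the smaller $e_s$ is always deleted. Put $f_j=e_{s(j)}$, $p_1=f_1$ and $p_j=f_j/f_{j-1}$. By 1) the sequence $e_s$ is log-concave, so the $f_j$ increase and $f_j\le f_1^n$. By 1) and 2) all $p_j\ge\sqrt C$. Take the word of Lemma \ref{word} for $N_j=\lceil p_j\rceil$ and $Q=2^n$. It fixes $G_2,G_3,\ldots$. Equating the coefficients of $t^{s(1)},t^{s(2)},\ldots$ in turn, we find unique integers $c_1,c_2,\ldots$ for which the right side of (2) equals $\sum e_it^i$. By Lemma \ref{word} it remains to prove that $f_j/2\le c_j\le2f_j$ when $C$ is large.

We use induction on $j$. The difference $f_j-c_j$ is the total contribution in degree $s=s(j)$ of the partitions whose first interval is shorter than $[1,j+1]$. By the inductive assumption and the bound on the numbers of letters, a partition with the set of used edges $\Omega$ contributes $O(\prod_{i\in\Omega}p_i)$, with a constant depending only on $n$.

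Suppose that $s$ is the left end of $I_j$. Cut the sequence of edges at the full levels into {\em runs}. The product of the $p_i$ over the first $b$ runs is $e_b$, and the first $s$ runs consist of the edges $1,\ldots,j$. So the product over the $b$-th run is $e_b/e_{b-1}$, which by 1) drops by a factor at least $C$ from each run to the next. An interval with used edges has degree equal to the number of runs it meets. Hence $\Omega$ meets at most $s$ runs. If it meets a run after the $s$-th one, then $\prod_{i\in\Omega}p_i\le f_j/C$. Otherwise $\Omega$ is a proper subset of $\{1,\ldots,j\}$, and the product is at most $f_j/\sqrt C$.

If $s$ is the right end of $I_j$, we argue in the same way, cutting at the empty levels and replacing each degree $b$ by $n-b$. In both cases $c_j=f_j(1+O(C^{-1/2}))$. This completes the proof of Theorem \ref{main}.

\section{Quantum $SL(2)$}
\subsection{Statement}
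Now $k$ has arbitrary characteristic. Let $q\in k^*$, let $\cO$ be the Hopf algebra $SL_q(2)$ (see \cite{K}), and let $\C_q$ be its category of finite dimensional comodules. The standard object $\bV$ has duality morphisms $\alpha:\be\to\bV\otimes\bV$ and $\beta:\bV\otimes\bV\to\be$ with $\beta\alpha=\delta=-q-q^{-1}$. In any module category they give mutually inverse bijections $f\mapsto f^\flat$ and $g\mapsto g^\sharp$ between $\Hom(\bV\otimes Y,Z)$ and $\Hom(Y,\bV\otimes Z)$.

The {\em matrix} of a module category with finitely many simple objects $L_i$, $i\in I$, is $A_{ij}=[\bV\otimes L_i:L_j]$. To any nonnegative integer matrix $A$ we attach the graph $\Gamma$ with $\min(A_{ij},A_{ji})$ edges between $i\ne j$ and $\lfloor A_{ii}/2\rfloor$ loops at $i$. Loops and double edges count as cycles. The {\em core} of $\Gamma$ is what remains after repeatedly deleting vertices of degree at most one. In a component with a cycle, each vertex $i$ outside the core has a {\em parent} $p(i)$, its neighbor in the direction of the core.

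\begin{theorem}\label{sl2}
{\em (i)} Let $q$ be transcendental over the prime field. Then $A$ is the matrix of a module category over $\C_q$ if and only if

1) every component of $\Gamma$ contains a cycle;

2) for every $i$ outside the core, either $A_{i,p(i)}\ge2$, or $A_{ij}\le A_{ji}$ for all $j$.

{\em (ii)} Let $q$ be arbitrary. If $A\ge\sigma+\sigma^t$ entrywise for some permutation matrix $\sigma$, then $A$ is the matrix of a module category over $\C_q$.
\end{theorem}

\subsection{Necessity}
For a direct summand of $\bV\otimes L_i$ with projection $f$ and inclusion $g$, call the scalar $g^\sharp f^\flat\in\End(L_i)$ its {\em weight}. The weights in a direct sum decomposition add up to $\delta$. Suppose that $L_j$ is a summand of weight $r\ne0$. Then $f^\flat$ and $g^\sharp/r$ make $L_i$ a summand of $\bV\otimes L_j$ of weight $1/r$. By adjunction $L_j$ occurs at most $\min(A_{ij},A_{ji})$ times in the socle of $\bV\otimes L_i$, and likewise in the cosocle. If $A_{ii}=1$ and $L_i$ occurs in one of the two, then it occurs in both and is a summand. Its weight is then $1$, since $g$ is proportional to $f^\flat$.

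Choose a root in each component without cycles, so that its other vertices also have parents. We prove by induction from the leaves: {\em if $i$ has parent $p$, then $L_i$ is a summand of $\bV\otimes L_p$, and its weight is a rational function of $\delta$ over the prime field vanishing at infinity.}

Let $i$ be outside the core and assume the claim for its children. Split off from $\bV\otimes L_i$ the objects corresponding to the children, and also $L_i$ if it is a summand. The complement $R$ has weight $r=\delta+O(1)\ne0$, so $R\ne0$. Its socle and cosocle can contain only $L_p$, and only once. For a root this is a contradiction, which gives 1).

If $R=L_p$, the claim holds with weight $1/r$. Otherwise $R$ is indecomposable and $A_{ip}\ge2$, so $A_{pi}=1$. By adjunction $L_i$ occurs in both the socle and the cosocle of $\bV\otimes L_p$, so it is a summand. Its weight is a composition $L_p\to R\to L_p$, which is zero. This proves the claim. If $A_{ip}=1$, we have seen that $\bV\otimes L_i$ is semisimple. Then $A_{ij}\le A_{ji}$ for all $j$, which gives 2).

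\subsection{Frames}
Consider the quiver with $A_{ij}$ arrows from $i$ to $j$, and write $h(e)$ for the head of $e$. A {\em marking} consists of two sets of arrows $Q^+$, $Q^-$ and a bijection $e\mapsto\bar e$ from $Q^+$ to $Q^-$ which reverses direction. We denote its inverse by $e\mapsto e^*$. Arrows in $Q^+\cap Q^-$ are {\em split}, and a vertex is split if all arrows from it are. We require that at every non-split vertex there start

(a) an infinite path $e_1,e_2,\ldots$ in $Q^+$ with $e_1\notin Q^-$ and $e_{m+1}\ne\bar e_m$;

(b) an infinite path $f_1,f_2,\ldots$ in $Q^-$ with $f_1\notin Q^+$ and $f_{m+1}\ne f_m^*$.

A {\em frame} consists of a marking, nonzero vector spaces $H_i$, and linear isomorphisms $\bV\otimes H_i\cong\bigoplus_eH_{h(e)}$, the sum being over the arrows from $i$. The projections $\pi_e$ and inclusions $\iota_e$ must satisfy
$$\pi_e^\flat=w_e\iota_{\bar e},\qquad e\in Q^+,\eqno(3)$$
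for some $w_e\in k^*$. The spaces $H_i$ may be infinite dimensional.

\begin{proposition}\label{frame}
If $A$ has a frame, then it is the matrix of a module category over $\C_q$.
\end{proposition}

\begin{proof}
Give a non-split arrow rank $1$ if it is in $Q^+$, rank $3$ if it is in $Q^-$, and rank $2$ otherwise. Let $\fn_i\subset\End(\bV\otimes H_i)$ be spanned by the maps $\iota_f\phi\pi_e$ with $e,f$ non-split and $e$ of smaller rank than $f$. Then $\pi_e\fn_i=0$ for $e\in Q^+$, and $\fn_i\iota_e=0$ for $e\in Q^-$.

Let $u_{ab}\in\cO$ be the matrix coefficients of $\bV$. Let $\cB$ be the space of families $T$ of linear maps $T_i:\cO\to\End(H_i)$ such that for all $i$ and all $x\in\cO$
$$\big(T_i(xu_{ab})\big)_{a,b}-\sum_e\iota_eT_{h(e)}(x)\pi_e\in\fn_i.\eqno(4)$$
This is an algebra under convolution. It is stable under the operators $(yT)(x)=T(yx)$, $y\in\cO$. If $U\in\C_q$ has matrix coefficients $y_{ab}$ and $N$ is a $\cB$-module, let $T$ act on $U\otimes N$ by the matrix $(y_{ab}T)$. This defines an exact action of $\C_q$ on $\cB$-modules.

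Each $H_i$ is a $\cB$-module via $T\mapsto T_i(1)$. By (4) with $x=1$, the module $\bV\otimes H_i$ has a filtration with quotients $H_{h(e)}$. We will show that $\cB\to\prod_i\End(H_i)$ is surjective. Then the $H_i$ are simple and pairwise non-isomorphic, with only scalar endomorphisms. The Serre subcategory which they generate is the required module category.

Let $S^m$ be the quotient of $\bV^{\otimes m}$ by the images of all the maps $1\otimes\alpha\otimes1$. Let $D^m$ be the intersection of the kernels of all the maps $1\otimes\beta\otimes1$. The Koszul complex of the quantum plane $\bigoplus S^m$ and its dual give exact sequences
$$0\to S^{m-1}\stackrel{\kappa}{\to}S^m\otimes\bV\to S^{m+1}\to0,\qquad
0\to D^{m+1}\to D^m\otimes\bV\stackrel{\kappa'}{\to}D^{m-1}\to0,$$
where $\kappa,\kappa'$ are induced by $\alpha,\beta$. We omit identity factors from the notation.

{\bf Sublemma.} {\em For paths as in (a) and (b) starting at $i$, the map $\pi_{e_1}\kappa:S^{m-1}\otimes H_i\to S^m\otimes H_{h(e_1)}$ is injective, and the map $\kappa'\iota_{f_1}:D^m\otimes H_{h(f_1)}\to D^{m-1}\otimes H_i$ is surjective.}

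We use induction on $m$, for all tails of the paths at once; the case $m=0$ is trivial. If $\pi_{e_1}\kappa v=0$, then by (3) the element $\iota_{\bar e_1}v$ maps to zero in $S^m\otimes H_{h(e_1)}$. So it equals $\kappa v'$ for some $v'$. Applying $\pi_{e_2}$ gives $\pi_{e_2}\kappa v'=0$. Hence $v'=0$ and $v=0$. Dually, given $v\in D^{m-1}\otimes H_i$, we find by induction $v'$ such that $\iota_{f_1^*}v-\iota_{f_2}v'$ is killed by $\kappa'$. This element lies in $D^m\otimes H_{h(f_1)}$, and by (3) it is mapped to a nonzero scalar times $v$. The Sublemma is proved.

Let $\cO_m$ be spanned by the products of at most $m$ elements $u_{ab}$. Evaluation on the matrix coefficients of $\bV^{\otimes m}$ identifies linear maps $\cO_m/\cO_{m-1}\to\End(H)$ with linear maps $S^m\otimes H\to D^m\otimes H$. Indeed, it is injective, and $\dim\cO_m/\cO_{m-1}=(m+1)^2$.

Choose the $T_i(1)$ arbitrarily. Suppose that $T$ is defined on $\cO_m$ and satisfies (4) for $x\in\cO_{m-1}$. Extend it in any way to $\cO_{m+1}$. Up to a map with values in $\fn_i$, the left side of (4) is then a map on $\cO_m/\cO_{m-1}$, that is, an operator
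$$\Delta:S^m\otimes\bV\otimes H_i\to D^m\otimes\bV\otimes H_i.$$
Write $T^{(m)}$ for the operator defined by $T$ on $\bV^{\otimes m}\otimes H_i$. These operators commute with $\alpha$ and $\beta$. So for $e\in Q^+$ the map $\pi_e\Delta\kappa$ is, by (3), induced by
$$w_e\big(\iota_{\bar e}T_i^{(m-1)}-T_{h(e)}^{(m)}\iota_{\bar e}\big).$$
This vanishes by (4) at the vertex $h(e)$. In the same way $\kappa'\Delta\iota_e=0$ for $e\in Q^-$. If $i$ is split, we conclude that $\Delta\kappa=0$ and $\kappa'\Delta=0$.

If $i$ is not split, let $\lambda$ be a left inverse of $\pi_{e_1}\kappa$ and $\lambda'$ a right inverse of $\kappa'\iota_{f_1}$. Replace $\Delta$ by $\Delta-\Delta\kappa\lambda\pi_{e_1}$, and then replace the new $\Delta$ by $\Delta-\iota_{f_1}\lambda'\kappa'\Delta$. By the vanishing just proved, both corrections lie in $\Hom(S^m,D^m)\otimes\fn_i$. After them we again have $\Delta\kappa=0$ and $\kappa'\Delta=0$.

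Thus $\Delta$ comes from a map $S^{m+1}\otimes H_i\to D^{m+1}\otimes H_i$. Subtract the corresponding map on $\cO_{m+1}/\cO_m$ from $T_i$. Then (4) holds for $x\in\cO_m$, and the induction proves the Proposition.
\end{proof}

\subsection{Construction of frames}
For (ii), let $Q^+$ consist of one arrow $i\to\sigma(i)$ for each $i$, and let $Q^-$ consist of reverse arrows, disjoint from $Q^+$. Let $S$ be the quantum plane, with generators $x,y$. For a graded $S$-module $E$ with action map $\pi$ consider the complex
$$E\stackrel{\pi^\flat}{\longrightarrow}\bV\otimes E\stackrel{\pi}{\longrightarrow}E.$$
It is exact for $E=S[y^{-1}]$. For $E=S$ its only homology is $k$ at the right end. So for $E=S[y^{-1}]/S$ its only homology is $k$ in the middle.

For each cycle of $\sigma$ take the direct sum of $S[y^{-1}]$ and shifted copies of $S[y^{-1}]/S$, and reduce the grading modulo the length of the cycle. We get spaces $H_i$ of countably infinite dimension. We can arrange that the middle homology at $i$ has countably infinite dimension if there are unmarked arrows from $i$, and is zero otherwise. Identifying it with the sum of the $H_{h(e)}$ over these arrows and choosing splittings, we get a frame. This proves (ii).

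Now assume 1) and 2), with $q$ transcendental. All degrees in the core are at least two, so it has an orientation without sources and sinks. Each oriented edge gives an arrow $e\in Q^+\setminus Q^-$ and a reverse arrow $\bar e\in Q^-\setminus Q^+$. For $i$ outside the core with parent $p$, choose an arrow $g:p\to i$ and make it split.

If $A_{ip}\ge2$, choose arrows $e\in Q^+\setminus Q^-$ and $f\in Q^-\setminus Q^+$ from $i$ to $p$, and put $\bar e=g$, $\bar g=f$. If $A_{ip}=1$, make the arrow $e:i\to p$ split and put $\bar e=g$, $\bar g=e$. In this case also make the arrow $i\to i$, if there is one, split and fixed by the bijection. By 2) the vertex $i$ is then split. The paths (a) and (b) run to the core and then along or against its orientation.

For a split vertex $i$ put $w_e=r_i$ on the arrow to its parent, where $r_i=\delta-A_{ii}-\sum r_c^{-1}$ and $c$ runs over the split children of $i$. By induction $r_i=\delta+O(1)\ne0$. Put all other $w_e=1$. Then at each split vertex
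$$\sum_{e:\;e^*=\bar e}w_e/w_{\bar e}=\delta.\eqno(5)$$
This is the equation of \cite{EO,O}; no equation is needed at the other vertices.

The category $\C_q$ is semisimple, with simple objects $V_m\subset\bV^{\otimes m}$. We look for $H_i=\bigoplus_mV_m\otimes F_i^m$, with $F_i^{-1}=0$ and $F_i^0=k$. So for each $m\ge0$ we need an isomorphism
$$F_i^{m-1}\oplus F_i^{m+1}\cong\bigoplus_eF_{h(e)}^m.$$
Let $a_e^m,c_e^m$ be its components on $F_i^{m-1}$ and $F_i^{m+1}$, and let $b_e^m,d_e^m$ be the corresponding components of its inverse. Embed $V_{m-1}$ into $\bV\otimes V_m$ by applying $\flat$ to the Jones-Wenzl projection $\bV\otimes V_{m-1}\to V_m$. The partial trace of this projector is $1/\rho_m$, where $\rho_0=0$ and $\rho_m(\delta-\rho_{m-1})=1$. Hence (3) becomes
$$a_e^m=w_ed_{\bar e}^{m-1},\qquad w_eb_{\bar e}^m=\rho_mc_e^{m-1},\qquad e\in Q^+,\;m\ge1.\eqno(6)$$

We proceed by induction on $m$. At step $m$ some of the maps $a_e^m,b_e^m$ are given by (6). We must choose the others so that $\sum_eb_e^ma_e^m=1$ at each vertex $i$. Then we define $F_i^{m+1}$ as the kernel of $\sum_eb_e^m$.

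At a non-split vertex $b^m_{e_1}$ can be chosen freely, so it is enough that $a^m_{e_1}$ is injective. If $a^m_{e_1}v=0$, then $d^{m-1}_{\bar e_1}v=0$. So $v'=b_{\bar e_1}^{m-1}v$ satisfies $a_{\bar e_1}^{m-1}v'=v$ and $a_{e_2}^{m-1}v'=0$. By induction along the path, $v'=0$ and $v=0$.

At a split vertex we use that $c_{e^*}^{m-1}d_{\bar e}^{m-1}+a_{e^*}^{m-1}b_{\bar e}^{m-1}$ is $1$ if $e^*=\bar e$ and $0$ otherwise. Together with (5) and (6) this gives
$$\sum_eb_e^ma_e^m=\rho_m\sum_e\frac{w_e}{w_{e^*}}c_{e^*}^{m-1}d_{\bar e}^{m-1}
=\rho_m\Big(\delta-\rho_{m-1}\sum_ed_e^{m-2}c_e^{m-2}\Big)=\rho_m(\delta-\rho_{m-1})=1.$$
So a frame exists, and Proposition \ref{frame} completes the proof of Theorem \ref{sl2}.

\section{Some applications}
\subsection{Integer matrices}
Let $char(k)=0$.

\begin{corollary}
Let $\gamma\in SL_n(\BZ)$ have eigenvalues $t_1>\cdots>t_n>0$ with $t_{i+1}\cdots t_j\ne1$ for $0<i<j<n$. Then for every sufficiently large $s$ there is a module category over $\Rep GL(n)$ with one simple object $L$ such that $U\otimes L$ has length $\Tr(\gamma^s|_U)$ for all $U$.
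\end{corollary}

\begin{proof}
The trace of $\gamma^s$ on $\Lambda^i\bV$ is asymptotic to $(t_1\cdots t_i)^s$. So Theorem \ref{main} (ii) applies for large $s$.
\end{proof}

\subsection{The group $GL(3)$}
Here almost all of the polynomials allowed by Theorem \ref{main} (i) occur. By duality we may assume that $e_1\le e_2$. Part (i) and Schur's inequality for three positive numbers give $e_1\ge3$ and $e_2\le e_1^2/4+9/(4e_1)$.

\begin{corollary}
If $char(k)=0$ and $3\le e_1\le e_2\le e_1+(e_1-3)^2/4$, then $1+e_1t+e_2t^2+t^3$ is the Poincar\'e polynomial of a module category over $\Rep GL(3)$.
\end{corollary}

\begin{proof}
Let the level $2$ be full, and let the word have $a$ letters $1$ and $b$ letters $2$. Lemma \ref{det} gives $e_1=3+a+b$ and $e_2=e_1+c_{13}$. The number $c_{13}$ can be any integer between $0$ and $ab$.
\end{proof}

For example, there is a module category over $\Rep GL(3)$ with one simple object $L$ in which $\bV\otimes L$ has length $5$ and $\bV^*\otimes L$ has length $6$.

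\end{document}
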